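\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\Skw}{\operatorname{Skew}(3)}
\newcommand{\Sym}{\operatorname{Sym}(3)}
\newcommand{\Eop}{\mathbf{E}}
\newcommand{\bfx}{\bar{\boldsymbol x}}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\Hrel}{\boldsymbol H^\gamma_{\rm rel}}
\newcommand{\wto}{\rightharpoonup}
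\newcommand{\wts}{\stackrel{2}{\rightharpoonup}}
\newcommand{\sts}{\stackrel{2}{\rightarrow}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\proofref}[1]{\noindent{\it(Proved in Section~\ref{#1}.)}}

\title{A short derivation of the homogenized bending--torsion theory\\ for prestrained rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer, Neukamm and Sch\"affner identified the $\Gamma$-limit of nonlinear elasticity for thin composite rods whose material law and prestrain oscillate along the axis. Their proof rests on Neukamm's characterization of the two-scale limits of the nonlinear strain. We give a short proof of the full theorem, for every ratio $\gamma\in[0,\infty]$ between thickness and period, that does not assume this characterization. We write the deformation in a moving frame. The strain then becomes a linear expression in three unconstrained fields, up to one negligible term, and this single identity gives both the lower bound and the recovery sequence. Apart from textbook facts, the only result we quote is the geometric rigidity estimate of Friesecke, James and M\"uller.
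\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
A thin rod made of mismatched materials bends and twists in the absence of loads. For rods of thickness $h$ with an axial microstructure of period $\e$, Bauer, Neukamm and Sch\"affner \cite{BNS} derived this effect from three-dimensional elasticity. In the limit $(\e,h)\to0$ they obtain a bending--torsion energy with a spontaneous curvature, and its coefficients depend on $\gamma=\lim h/\e$.

The main difficulty is to show that the two-scale limits of the nonlinear strain are exactly the sums of a rod strain and a corrector from a certain space $\Hrel$. In \cite{BNS} both inclusions are taken from \cite[Theorem~3.5]{N12}. Compactness, the passage to the limit in the quadratic energy, and the coercivity needed to define the spontaneous curvature also rely on \cite{N12}. The purpose of this paper is a complete proof that can be read in a few pages.

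\paragraph{Overview of results.}
We reprove the main theorem of \cite{BNS}, see Theorem~\ref{T}. The proof is organized around one computation. Describe a deformation of the rescaled rod by a center line $v(x_1)$, a frame $R(x_1)\in\SO$ and a warping $w(x)$:
\begin{equation}\label{ansatz}
 u=v+hR(\bfx+hw),\qquad R'=RK,\qquad v'=R(e_1+hb).
\end{equation}
Then $\partial_1u=R(e_1+hb+hK\bfx+h^2Kw+h^2\partial_1w)$ and $\frac1h\partial_ju=R(e_j+h\partial_jw)$ for $j=2,3$. In other words,
\begin{equation}\label{identity}
 \nabla_hu=R(\Id+hG),\qquad
 G=\big(\,b+K\bfx+h\partial_1w+hKw\,\big|\,\bar\nabla w\,\big).
\end{equation}
The fields $K$, $b$, $w$ can be prescribed freely, and $G$ is linear in them except for the term $hKw$, which is negligible. We use \eqref{identity} in both directions.
\begin{itemize}
\item By rigidity, every sequence with bounded energy has the form \eqref{ansatz} with $K$, $b$, $w$, $\bar\nabla w$ and $h\partial_1w$ bounded in $L^2$. One integration by parts identifies the contribution of $w$ to the two-scale limit.
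\item The recovery sequence is \eqref{ansatz} with the explicit choice \eqref{table}.
\end{itemize}
The frame is built without reference to $\e$ or $\gamma$, and we never analyze how $K$ and $b$ oscillate. This is possible because \emph{every} oscillation of these two fields is a corrector, for every $\gamma$ (Lemma~\ref{L:cell}). We need no Korn inequality beyond rigidity itself, and no measurable selection of the potentials of a corrector.

\paragraph{Survey of the literature.}
The rigidity estimate and the truncated Taylor expansion of the energy are due to Friesecke, James and M\"uller \cite{FJM}. Mora and M\"uller \cite{MM} used them to derive the theory of rods without microstructure. Prestrain of the order of the thickness was treated by Schmidt \cite{Sch} for plates, and in \cite{CRS,KO} for rods.

The closest earlier works are \cite{N12} and \cite{BNS}, which together form the only proof of Theorem~\ref{T} known to us. The spaces $\Hrel$, and the plan of identifying all two-scale limits of the strain, are Neukamm's \cite{N12}. The treatment of the prestrain, in the Taylor expansion and by orthogonal projections, is from \cite{BNS}. Marohni\'c and Vel\v ci\'c \cite{MV} dispense with periodicity. They have no prestrain, and they obtain an abstractly defined limit along subsequences. The later works \cite{BGKN,NR1,NR2} concern nematic, elastoplastic and viscoelastic rods without axial homogenization.

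The splitting into center line, frame and warping is due to Blanchard and Griso \cite[Theorem~II.2.2]{BG}, and Lemma~\ref{L:frame} reproves the part of their result that we need. The integration by parts is the usual one in two-scale convergence \cite{All,Ngu}, and the unfolding operator is that of \cite{CDG}. The potential in Lemma~\ref{L:cell} is a classical Bernoulli--Navier displacement, as used also in \cite{MV}. Perturbations of the frame occur in the recovery sequences of \cite{N12,NR1}. Our contribution is to combine these ingredients so that both halves of the theorem reduce to \eqref{identity}.

\paragraph{Structure of the paper.}
Section~\ref{S:2} contains the assumptions, the theorem and the formulas for the effective quantities. The proofs are collected in Section~\ref{S:3}.

\subsection{Notation}
\begin{itemize}
\item For $x=(x_1,\bar x)\in\R\times\R^2$ we put $\bfx:=x_2e_2+x_3e_3$, $\bar\nabla:=(\partial_2,\partial_3)$ and $\nabla_h:=(\partial_1\,|\,\frac1h\bar\nabla)$. A prime denotes the derivative of a function of $x_1$ alone.
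\item $(p\,|\,A)$ is the $3\times3$ matrix with first column $p$ and remaining columns $A$. Matrices carry the Frobenius norm. $\Sym$, $\Skw$ and $\SO$ are the symmetric, skew-symmetric and rotation matrices.
\item $Y:=[0,1)$, $\mathcal Y:=\R/\mathbb Z$, and $\langle g\rangle:=\int_Yg\,dy$.
\item Constants $C$ are independent of $h$.
\end{itemize}

\section{Setting and statement of the main result}\label{S:2}

\subsection{The three-dimensional model}
Let $S\subset\R^2$ be a bounded, connected Lipschitz domain with $\int_S\bar x\,d\bar x=0$, and put $\omega:=(0,\ell)$ and $\Omega:=\omega\times S$. Throughout, $\e=\e(h)>0$ satisfies
\[
 \e\to0\qquad\text{and}\qquad h/\e\to\gamma\in[0,\infty]\qquad\text{as }h\to0 .
\]
The energy of $u\in H^1(\Omega;\R^3)$ is
\[
 \mathcal I^h(u):=\frac1{h^2}\int_\Omega W_\e\big(x,\nabla_hu\,(\Id+hB^h)\big)\,dx,
\]
and $\mathcal I^h:=+\infty$ on the rest of $L^2(\Omega;\R^3)$.

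\begin{assumption}[Material law]\label{A:W}
Fix $0<\alpha\le\beta$ and a monotone function $r:[0,\infty)\to[0,\infty]$ with $r(\delta)\to0$ as $\delta\to0$. The functions $W_\e:\Omega\times\R^{3\times3}\to[0,\infty]$ are Borel. For a.e.\ $x$ and all $F\in\R^{3\times3}$ they satisfy
\begin{itemize}
\item[(W1)] $W_\e(x,RF)=W_\e(x,F)$ for all $R\in\SO$;
\item[(W2)] $W_\e(x,F)\ge\alpha\dist^2(F,\SO)$;
\item[(W3)] $W_\e(x,\Id)=0$;
\item[(W4)] $|W_\e(x,\Id+F)-Q_\e(x,F)|\le r(|F|)|F|^2$ for a quadratic form $Q_\e(x,\cdot)$.
\end{itemize}
Moreover, there is a measurable field of symmetric fourth-order tensors $\mathbb L$ on $\Omega\times\mathcal Y$, with quadratic forms $Q(x,y,F):=\mathbb L(x,y)F\cdot F$, such that
\begin{itemize}
\item[(Q1)] $\alpha|\sym F|^2\le Q(x,y,F)\le\beta|\sym F|^2$;
\item[(Q2)] $x_1\mapsto\mathbb L(x_1,\cdot)\in L^\infty(S\times\mathcal Y)$ is piecewise continuous;
\item[(Q3)] $\operatorname{ess\,sup}_{x\in\Omega}\max_{|F|=1}|Q_\e(x,F)-Q(x,\frac{x_1}\e,F)|\to0$ as $\e\to0$.
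\end{itemize}
\end{assumption}
To give $Q(x,\frac{x_1}\e,F)$ a meaning, $\mathbb L$ is understood, as usual, to be the representative that is piecewise continuous in $x_1$ for a.e.\ $(\bar x,y)$. By (Q1), $Q(x,y,F)$ depends only on $\sym F$.

\begin{definition}[Two-scale convergence]
For a bounded sequence $(g^h)$ in $L^2(\Omega)$ and $g\in L^2(\Omega\times\mathcal Y)$ we write $g^h\wts g$ if
\[
 \int_\Omega g^h(x)\,\psi(x,\tfrac{x_1}\e)\,dx\to\iint_{\Omega\times Y}g\,\psi\,dy\,dx
 \qquad\text{for all }\psi\in C_c^\infty(\Omega;C(\mathcal Y)).
\]
We write $g^h\sts g$ if, in addition, $\|g^h\|_{L^2(\Omega)}\to\|g\|_{L^2(\Omega\times Y)}$.
\end{definition}

\begin{assumption}[Prestrain]\label{A:B}
We have $h\|B^h\|_{L^\infty(\Omega)}\to0$, and $B^h\sts B$ for some $B\in L^2(\Omega\times\mathcal Y;\R^{3\times3})$.
\end{assumption}

These are the hypotheses of \cite{BNS}, less three that we do not need: an upper bound for $W_\e$ near $\SO$, the monotonicity of $\e(\cdot)$, and the normalization $\int_Sx_2x_3=0$.

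\subsection{The limit model and $\Gamma$-convergence}
Let $\mathcal A$ be the set of triples $(u,R,a)\in H^2(\omega;\R^3)\times H^1(\omega;\SO)\times L^2(\omega)$ with $u'=Re_1$. On $\mathcal A$ we consider
\[
 \mathcal I(u,R,a):=\int_\omega Q_{\rm hom}\big(x_1,R^tR'+K_{\rm eff},a+a_{\rm eff}\big)\,dx_1+m,
\]
with $Q_{\rm hom}$, $K_{\rm eff}$, $a_{\rm eff}$ and $m$ as in Definition~\ref{D:eff} below. The scaled nonlinear strain is
\[
 \Eop_h(u):=\frac1h\Big(\sqrt{\nabla_hu^t\,\nabla_hu}-\Id\Big).
\]
We say that $(u^h)$ \emph{converges to} $(u,R,a)\in\mathcal A$ if
\begin{align}
 \Big(u^h-\fint_\Omega u^h,\ \nabla_hu^h\Big)&\to(u,R)&&\text{in }L^2(\Omega),\label{conv1}\\
 \fint_S\Eop_h(u^h)_{11}\,d\bar x&\wto a&&\text{weakly in }L^2(\omega).\label{conv2}
\end{align}
Since \eqref{conv1} forces $\int_\omega u=0$, and $\mathcal I$ is invariant under translations, we include this normalization in the definition of $\mathcal A$. It is implicit in \cite{BNS}.

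\begin{theorem}[{$\Gamma$-convergence; Theorem~2.7 in the arXiv version of \cite{BNS}}]\label{T}
Let $\gamma\in[0,\infty]$ and let Assumptions~\ref{A:W} and \ref{A:B} hold.
\begin{enumerate}[(a)]
\item (Compactness). If $\limsup_{h\to0}\mathcal I^h(u^h)<\infty$, then a subsequence of $(u^h)$ converges to some $(u,R,a)\in\mathcal A$.
\item (Lower bound). If $(u^h)$ converges to $(u,R,a)\in\mathcal A$, then $\liminf_{h\to0}\mathcal I^h(u^h)\ge\mathcal I(u,R,a)$.
\item (Recovery sequence). Every $(u,R,a)\in\mathcal A$ is the limit of a sequence $(u^h)$ with $\mathcal I^h(u^h)\to\mathcal I(u,R,a)$.
\end{enumerate}
\end{theorem}
\proofref{S:main}

\subsection{The effective quantities}
On $\HH:=L^2(S\times\mathcal Y;\Sym)$ we use the equivalent scalar products
\[
 (F,G)_{x_1}:=\iint_{S\times Y}\mathbb L(x_1,\bar x,y)F\cdot G\,dy\,d\bar x,
\]
with norms $\|\cdot\|_{x_1}$. The \emph{corrector space} $\Hrel$ is the closure in $\HH$ of the set of all fields $\sym Z$, where
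\begin{equation}\label{Z}
 Z=\begin{cases}
 \big((\partial_y\Psi)\bfx+\partial_y\hat\phi\,\big|\,\bar\nabla\bar\phi\big)&\text{if }\gamma=0,\\[2pt]
 \big(\partial_y\phi\,\big|\,\frac1\gamma\bar\nabla\phi\big)&\text{if }0<\gamma<\infty,\\[2pt]
 \big(\partial_y\hat\phi\,\big|\,\bar\nabla\bar\phi\big)&\text{if }\gamma=\infty.
 \end{cases}
\end{equation}
The \emph{potentials} in \eqref{Z} range over the following spaces:
\[
 \begin{array}{ll}
 \gamma=0:&\Psi\in H^1(\mathcal Y;\Skw),\quad\hat\phi\in H^1(\mathcal Y;\R^3),\quad\bar\phi\in L^2(\mathcal Y;H^1(S;\R^3));\\[2pt]
 0<\gamma<\infty:&\phi\in H^1(S\times\mathcal Y;\R^3);\\[2pt]
 \gamma=\infty:&\hat\phi\in L^2(S;H^1(\mathcal Y;\R^3)),\quad\bar\phi\in H^1(S;\R^3).
 \end{array}
\]
For $(K,a)\in\Skw\times\R$ put $\Eop(K,a):=\sym(K\bfx+ae_1\,|\,0)$, and let
\[
 \HH^\gamma:=\{\Eop(K,a)+\chi\,:\,(K,a)\in\Skw\times\R,\ \chi\in\Hrel\}.
\]
This is a finite-dimensional extension of $\Hrel$, hence closed. With respect to $(\cdot,\cdot)_{x_1}$, let $P^{x_1}$ be the orthogonal projection of $\HH$ onto the complement of $\HH^\gamma$. Let $P^{x_1}_{\rm rel}$ be the orthogonal projection of $\HH$ onto the complement of $\Hrel$ within $\HH^\gamma$.

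\begin{definition}[Effective quantities, \cite{BNS}]\label{D:eff}
Set
\[
 Q_{\rm hom}(x_1,K,a):=\inf_{\chi\in\Hrel}\|\Eop(K,a)+\chi\|_{x_1}^2,\qquad
 m:=\int_\omega\|P^{x_1}\sym B(x_1,\cdot)\|_{x_1}^2\,dx_1,
\]
and define $(K_{\rm eff},a_{\rm eff}):\omega\to\Skw\times\R$ by
\begin{equation}\label{Keff}
 P^{x_1}_{\rm rel}\,\Eop\big(K_{\rm eff}(x_1),a_{\rm eff}(x_1)\big)=P^{x_1}_{\rm rel}\sym B(x_1,\cdot).
\end{equation}
\end{definition}

\begin{remark}
In \cite{BNS} the space $\Hrel$ is written without the closure, and is stated to be closed. Infima and orthogonal complements are unchanged by taking the closure. Thus Definition~\ref{D:eff} gives the same quantities, and we need not prove closedness.
\end{remark}

For $F\in L^2(\Omega\times\mathcal Y;\R^{3\times3})$ we abbreviate
\[
 \mathcal Q(F):=\iint_{\Omega\times Y}Q\big(x,y,F(x,y)\big)\,dy\,dx .
\]
The limit functional enters the proof of Theorem~\ref{T} only through the next lemma.

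\begin{lemma}[Relaxation formula]\label{L:relax}\mbox{}
\begin{enumerate}[(a)]
\item Every $\chi\in\Hrel$ satisfies $\langle\chi_{11}\rangle=0$. Moreover, $\Eop(K,a)\in\Hrel$ only if $(K,a)=0$. In particular, $Q_{\rm hom}(x_1,\cdot)$ is positive definite.
\item Equation \eqref{Keff} has a unique solution, this solution belongs to $L^2(\omega)$, and for all $(u,R,a)\in\mathcal A$,
\begin{equation}\label{relax}
 \mathcal I(u,R,a)=\min_{\chi\in L^2(\omega;\Hrel)}\mathcal Q\big(\Eop(R^tR',a)+\chi+B\big).
\end{equation}
\end{enumerate}
\end{lemma}
\proofref{S:relax}

\section{Proofs}\label{S:3}

\subsection{Auxiliary results}

We first recall the description of two-scale convergence by unfolding \cite{CDG,Vis}. Extend all functions by zero to $x_1\notin\omega$, and set
\[
 \mathcal T_hg(x,y):=g\big(\e\lfloor x_1/\e\rfloor+\e y,\ \bar x\big),\qquad(x,y)\in\R\times S\times Y.
\]
The operator $\mathcal T_h$ preserves products and integrals, so it is an isometry of $L^2(\Omega)$ into $L^2(\R\times S\times Y)$. If $\psi$ is continuous on $\overline\Omega\times\mathcal Y$, then $\mathcal T_h[\psi(x,\frac{x_1}\e)]\to\psi$ in $L^2$. It follows that $g^h\wts g$ (resp.\ $g^h\sts g$) is equivalent to weak (resp.\ strong) $L^2$-convergence of $\mathcal T_hg^h$ to $g$. In particular:
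\begin{itemize}
\item bounded sequences in $L^2(\Omega)$ have weakly two-scale convergent subsequences;
\item $g^h\wts g$ implies $g^h\wto\langle g\rangle$ in $L^2(\Omega)$;
\item if $(g^h)$ is bounded in $L^2$ and tends to zero in $L^1$, then $g^h\wts0$.
\end{itemize}

The following theorem is our one substantial external input.

\begin{theorem}[{Geometric rigidity, \cite[Theorem~3.1]{FJM}}]\label{T:FJM}
Let $U\subset\R^3$ be a bounded, connected Lipschitz domain. There is a constant $C(U)$ such that for every $f\in H^1(U;\R^3)$ some $R\in\SO$ satisfies
\[
 \|\nabla f-R\|_{L^2(U)}\le C(U)\,\|\dist(\nabla f,\SO)\|_{L^2(U)}.
\]
\end{theorem}

\begin{lemma}[Moving frame]\label{L:frame}
Let $u^h\in H^1(\Omega;\R^3)$ satisfy $\|\dist(\nabla_hu^h,\SO)\|_{L^2(\Omega)}\le Ch$. Then for $h\le\ell/2$ there are Lipschitz maps $R^h:\overline\omega\to\SO$ such that, with $K^h:=(R^h)^t(R^h)'$,
\[
 \|\nabla_hu^h-R^h\|_{L^2(\Omega)}\le Ch,\qquad\|K^h\|_{L^2(\omega)}\le C,\qquad\|K^h\|_{L^\infty(\omega)}\le Ch^{-1/2}.
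\]
\end{lemma}

\begin{proof}
Take nodes $t_j=j\tau$, $j=0,\dots,N$, with $t_N=\ell$ and $h/2\le\tau\le h$. Choose intervals $J_j\subset\omega$ of length $2h$ that contain $(t_j-\tau,t_j+\tau)\cap\omega$. They have bounded overlap, so the numbers $d_j:=\int_{J_j\times S}\dist^2(\nabla_hu^h,\SO)$ satisfy $\sum_jd_j\le Ch^2$. Apply Theorem~\ref{T:FJM} on the fixed domain $(0,2)\times S$ to $f(z):=h^{-1}u^h(\inf J_j+hz_1,\bar z)$. This gives $R_j\in\SO$ with
\[
 \int_{J_j\times S}|\nabla_hu^h-R_j|^2\le Cd_j.
\]
Since $(t_{j-1},t_j)\subset J_{j-1}\cap J_j$, we get $\tau|R_j-R_{j-1}|^2\le C(d_{j-1}+d_j)$.

Write $R_j=R_{j-1}\exp(\tau K_j)$ with $K_j\in\Skw$ and $\tau|K_j|\le\frac\pi2|R_j-R_{j-1}|$, and set
\[
 R^h(x_1):=R_{j-1}\exp\big((x_1-t_{j-1})K_j\big)\qquad\text{for }x_1\in[t_{j-1},t_j].
\]
On this interval $K^h=K_j$ and $|R^h-R_{j-1}|\le\tau|K_j|$. Therefore
\[
 \tau\|K^h\|_{L^\infty}^2\le\|K^h\|_{L^2}^2=\sum_j\tau|K_j|^2\le\frac C{\tau^2}\sum_jd_j\le C,
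\]
and $\|\nabla_hu^h-R^h\|_{L^2}^2\le C\sum_j(d_{j-1}+\tau^3|K_j|^2)\le Ch^2$.
\end{proof}

\begin{lemma}[Linearization]\label{L:lin}
Let $u^h\in H^1(\Omega;\R^3)$ and $\nabla_hu^h=R^h(\Id+hG^h)$, where $R^h$ takes values in $\SO$.
\begin{enumerate}[(a)]
\item If $G^h\wts G$, then $\Eop_h(u^h)\wts\sym G$ and $\liminf_{h\to0}\mathcal I^h(u^h)\ge\mathcal Q(G+B)$.
\item If $G^h\sts G$ and $(G^h)$ is bounded in $L^\infty$, then $\Eop_h(u^h)\sts\sym G$ and $\mathcal I^h(u^h)\to\mathcal Q(G+B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} The strain.

The function $A\mapsto\sqrt{(\Id+A)^t(\Id+A)}$ grows linearly, and equals $\Id+\sym A+O(|A|^2)$ near $A=0$. Hence
\[
 |\Eop_h(u^h)-\sym G^h|\le C\min\{|G^h|,\ h|G^h|^2\}.
\]
The left-hand side is thus bounded in $L^2$ and tends to zero in $L^1$. In case (b) it tends to zero uniformly. This proves the claims about $\Eop_h(u^h)$.

\step{2} The energy.

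By (W1), $\mathcal I^h(u^h)=h^{-2}\int_\Omega W_\e(x,\Id+hM^h)$ with $M^h:=G^h+B^h+hG^hB^h$. The last summand tends to zero in $L^2$, because $h\|B^h\|_{L^\infty}\to0$.

In case (a) let $N^h:=M^h$ where $|M^h|\le h^{-1/2}$, and $N^h:=0$ elsewhere. Then $\|N^h-M^h\|_{L^1}\le h^{1/2}\|M^h\|_{L^2}^2\to0$, so $N^h\wts G+B$. In case (b) let $N^h:=M^h$, so that $N^h\sts G+B$. In both cases $h\|N^h\|_{L^\infty}\to0$. By $W_\e\ge0$ and (W3), and then by (W4) and (Q3),
\begin{equation}\label{taylor}
 \mathcal I^h(u^h)\ge\frac1{h^2}\int_\Omega W_\e(x,\Id+hN^h)\,dx=\int_\Omega Q(x,\tfrac{x_1}\e,N^h)\,dx+o(1),
\end{equation}
with equality in case (b).

The last integral equals $\|\mathbb L_h^{1/2}\,\mathcal T_hN^h\|_{L^2}^2$, where $\mathbb L_h(x,y):=\mathbb L(\e\lfloor x_1/\e\rfloor+\e y,\bar x,y)$. By (Q1) and (Q2), $\mathbb L_h^{1/2}\to\mathbb L^{1/2}$ boundedly and almost everywhere. Thus $\mathbb L_h^{1/2}\,\mathcal T_hN^h$ converges to $\mathbb L^{1/2}(G+B)$ in $L^2$, weakly in case (a) and strongly in case (b). Both claims about the energy now follow from \eqref{taylor}.
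\end{proof}

\begin{lemma}[Oscillating rod strains are correctors]\label{L:cell}
For all $\gamma\in[0,\infty]$, $\kappa\in L^2(\mathcal Y;\Skw)$ and $b\in L^2(\mathcal Y;\R^3)$,
\[
 \sym(b+\kappa\bfx\,|\,0)-\Eop\big(\langle\kappa\rangle,\langle b_1\rangle\big)\in\Hrel.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ and $p$ be the periodic primitives with mean zero of $\kappa-\langle\kappa\rangle$ and $b-\langle b\rangle$. Put $c:=\langle b\rangle-\langle b_1\rangle e_1$. The field in question equals
\[
 \sym(c\,|\,0)+\sym\big((\partial_y\Psi)\bfx+\partial_yp\,\big|\,0\big).
\]
The first term is $\sym(0\,|\,\bar\nabla\psi)$ with $\psi:=(c\cdot\bfx)e_1$, and so it lies in $\Hrel$ for every $\gamma$. For the second term take $\hat\phi=p$ if $\gamma=0$, and $\hat\phi=\Psi\bfx+p$ if $\gamma=\infty$. If $0<\gamma<\infty$, take
\[
 \phi:=\Psi\bfx+p+\frac1\gamma\int_0^y\Psi(s)e_1\,ds,
\]
which is periodic because $\langle\Psi\rangle=0$. Then $(\partial_y\phi\,|\,\frac1\gamma\bar\nabla\phi)=((\partial_y\Psi)\bfx+\partial_yp\,|\,0)+\frac1\gamma\Psi$, and $\sym\Psi=0$.
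\end{proof}

\subsection{Main result -- Proof of Theorem~\ref{T}}\label{S:main}

We note first that a sequence $(u^h)$ converges to $(u,R,a)\in\mathcal A$ as soon as
\begin{equation}\label{suff}
 \nabla_hu^h\to R\ \text{ in }L^2(\Omega),\qquad\Eop_h(u^h)\wts\Eop(R^tR',a)+\chi\ \text{ for some }\chi\in L^2(\omega;\Hrel).
\end{equation}
Indeed, the first condition gives $\nabla u^h\to(Re_1\,|\,0)=\nabla u$ in $L^2(\Omega)$, and \eqref{conv1} follows from Poincar\'e's inequality. The second gives \eqref{conv2}, since $\int_S\bfx=0$ and $\langle\chi_{11}\rangle=0$ by Lemma~\ref{L:relax}(a).

\begin{proof}[Proof of Theorem~\ref{T}]
\step{1} Passage to the moving frame.

Let $\limsup_{h\to0}\mathcal I^h(u^h)<\infty$. For $F:=\nabla_hu^h$ we have
\[
 \dist(F,\SO)\le\dist\big(F(\Id+hB^h),\SO\big)+h|B^h|\big(\dist(F,\SO)+\sqrt3\big).
\]
For small $h$ we have $h|B^h|\le\frac12$, so the distance in the last term can be absorbed. Then (W2) and the $L^2$-bound on $B^h$ give $\|\dist(\nabla_hu^h,\SO)\|_{L^2}\le Ch$.

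Let $R^h$ and $K^h$ be as in Lemma~\ref{L:frame}, and let $v^h:=\fint_Su^h\,d\bar x$. Define $b^h\in L^2(\omega;\R^3)$ and $w^h\in H^1(\Omega;\R^3)$ by solving \eqref{ansatz} for them. By \eqref{identity},
\begin{equation}\label{Gh}
 G^h:=\frac{(R^h)^t\nabla_hu^h-\Id}h=\big(\,b^h+K^h\bfx+h\partial_1w^h+hK^hw^h\,\big|\,\bar\nabla w^h\,\big).
\end{equation}
By Lemma~\ref{L:frame}, $G^h$ and $K^h$ are bounded in $L^2$. Hence so are $\bar\nabla w^h$ and $b^h=\fint_SG^he_1\,d\bar x$. Since $\int_Sw^h\,d\bar x=0$, Poincar\'e's inequality on $S$ bounds $w^h$ in $L^2$. It follows that $\|hK^hw^h\|_{L^2}\le Ch^{1/2}$. The first column of \eqref{Gh} now shows that $h\partial_1w^h$ is bounded in $L^2$ as well.

Along a subsequence, $R^h\to R$ uniformly and weakly in $H^1(\omega)$, and
\[
 K^h\wts\kappa,\qquad b^h\wts b,\qquad w^h\wts w,\qquad\bar\nabla w^h\wts\bar\nabla w,\qquad h\partial_1w^h\wts\xi .
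\]
Here $\kappa$ and $b$ depend only on $(x_1,y)$. The fourth limit is $\bar\nabla w$ because test functions do not oscillate in $\bar x$. We have $R\in H^1(\omega;\SO)$, $\nabla_hu^h\to R$ in $L^2$, and $\langle\kappa\rangle=R^tR'$. Let $u$ be the primitive of $Re_1$ with mean zero, and put $a:=\langle b_1\rangle$. Then $(u,R,a)\in\mathcal A$, and
\begin{equation}\label{G}
 G^h\wts G:=(b+\kappa\bfx\,|\,0)+(\xi\,|\,\bar\nabla w).
\end{equation}

\step{2} Compactness and lower bound.

For $\psi\in C_c^\infty(\Omega\times\mathcal Y;\R^3)$, an integration by parts gives
\[
 \int_\Omega h\partial_1w^h\cdot\psi(x,\tfrac{x_1}\e)\,dx=-\int_\Omega w^h\cdot\big(h\,\partial_1\psi+\tfrac h\e\,\partial_y\psi\big)(x,\tfrac{x_1}\e)\,dx .
\]
If $\gamma<\infty$, the limit $h\to0$ yields $\xi=\gamma\,\partial_yw$ in the sense of distributions. If $\gamma=\infty$, test functions independent of $y$ yield $\langle\xi\rangle=0$, and multiplying the identity by $\e/h$ yields $\partial_yw=0$. By Fubini's theorem these relations hold on $S\times\mathcal Y$ for a.e.\ $x_1$. For such $x_1$ the matrix $(\xi\,|\,\bar\nabla w)$ has the form \eqref{Z}, with
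\[
 \bar\phi=w\quad(\gamma=0),\qquad\phi=\gamma w\quad(0<\gamma<\infty),\qquad(\hat\phi,\bar\phi)=\Big(\int_0^y\xi,\ w\Big)\quad(\gamma=\infty),
\]
the remaining potentials being zero. Applying Lemma~\ref{L:cell} to the first term of \eqref{G}, we conclude that
\[
 \chi:=\sym G-\Eop(R^tR',a)\in L^2(\omega;\Hrel).
\]
By Lemma~\ref{L:lin}(a), \eqref{suff} holds along the subsequence. This proves (a). By the same lemma and \eqref{relax}, along this subsequence
\[
 \liminf_{h\to0}\mathcal I^h(u^h)\ge\mathcal Q\big(\Eop(R^tR',a)+\chi+B\big)\ge\mathcal I(u,R,a).
\]
For (b) we may assume that the lower limit is finite, and we apply the above to a subsequence that attains it. By uniqueness of limits, the triple found in Step~1 is the given one.

\step{3} Recovery sequence for smooth data.

Let $R\in C^\infty(\overline\omega;\SO)$ and $a\in C^\infty(\overline\omega)$. Let $\chi=\sym Z$ with $Z$ as in \eqref{Z}, where the potentials now depend also on the parameter $x_1$ and are smooth on $\overline\Omega\times\mathcal Y$. Evaluating all potentials at $y=x_1/\e$, set
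\begin{equation}\label{table}
 (R^h,\ b^h,\ w^h):=\begin{cases}
 \big(R\exp(\e\Psi),\ \ ae_1+\partial_y\hat\phi,\ \ \bar\phi\big)&\text{if }\gamma=0,\\[2pt]
 \big(R,\ \ ae_1,\ \ \frac1\gamma\phi\big)&\text{if }0<\gamma<\infty,\\[2pt]
 \big(R,\ \ ae_1,\ \ \bar\phi+\frac\e h\hat\phi\big)&\text{if }\gamma=\infty.
 \end{cases}
\end{equation}
Let $v^h$ be a primitive of $R^h(e_1+hb^h)$, and define $u^h$ by \eqref{ansatz}. Then $R^h\to R$ uniformly. Up to errors that tend to zero uniformly, the chain rule gives
\[
 \begin{array}{l|ccc}
 &K^h&h\partial_1w^h&\bar\nabla w^h\\ \hline
 \gamma=0&R^tR'+\partial_y\Psi&0&\bar\nabla\bar\phi\rule{0pt}{12pt}\\[2pt]
 0<\gamma<\infty&R^tR'&\partial_y\phi&\frac1\gamma\bar\nabla\phi\\[2pt]
 \gamma=\infty&R^tR'&\partial_y\hat\phi&\bar\nabla\bar\phi
 \end{array}
\]
and $hK^hw^h\to0$ uniformly. Hence, by \eqref{identity}, in all three cases
\[
 G^h(x)-G(x,\tfrac{x_1}\e)\to0\ \text{ uniformly},\qquad\text{where }G:=(R^tR'\bfx+ae_1\,|\,0)+Z .
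\]
As $G$ is smooth, Lemma~\ref{L:lin}(b) applies. With $E:=\sym G=\Eop(R^tR',a)+\chi$ we obtain
\begin{equation}\label{smooth}
 \nabla_hu^h\to R\ \text{ in }L^2,\qquad\Eop_h(u^h)\sts E,\qquad\mathcal I^h(u^h)\to\mathcal Q(E+B).
\end{equation}

\step{4} Recovery sequence in general.

Let $(u,R,a)\in\mathcal A$, let $\chi$ be the minimizer in \eqref{relax}, and put $E:=\Eop(R^tR',a)+\chi$. There are smooth data $(R_n,a_n,\chi_n)$ as in Step~3 that converge to $(R,a,\chi)$ in $H^1(\omega)\times L^2(\omega)\times L^2(\omega;\HH)$. For $R_n$, mollify $R$ and project onto $\SO$; this is possible because $R$ is continuous. For $\chi_n$, note that finite sums $\sum_i\zeta_i(x_1)\chi^{(i)}$ with $\zeta_i\in C_c^\infty(\omega)$ and $\chi^{(i)}\in\Hrel$ are dense in $L^2(\omega;\Hrel)$, and that smooth functions are dense in each space of potentials.

Then $E_n:=\Eop(R_n^tR_n',a_n)+\chi_n\to E$ in $L^2$. Let $u^{h,n}$ be the deformation of Step~3 for the $n$-th data, and put
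\[
 \delta(h,n):=\|\nabla_hu^{h,n}-R\|_{L^2}+\|\mathcal T_h\Eop_h(u^{h,n})-E\|_{L^2}+|\mathcal I^h(u^{h,n})-\mathcal Q(E+B)|.
\]
By \eqref{smooth}, $\lim_{n\to\infty}\lim_{h\to0}\delta(h,n)=0$. Hence $\delta(h,n(h))\to0$ if $n(h)\to\infty$ slowly enough. The sequence $u^h:=u^{h,n(h)}$ satisfies \eqref{suff}, and $\mathcal I^h(u^h)\to\mathcal Q(E+B)=\mathcal I(u,R,a)$. This proves (c).
\end{proof}

\subsection{Relaxation formula -- Proof of Lemma~\ref{L:relax}}\label{S:relax}

\begin{proof}[Proof of Lemma~\ref{L:relax}]
\step{1} Argument for (a).

In each of the cases in \eqref{Z} we have $\langle Z\rangle=(0\,|\,\bar\nabla\psi)$ for some $\psi\in H^1(S;\R^3)$. Thus $\chi=\sym Z$ satisfies
\[
 \langle\chi_{11}\rangle=0\qquad\text{and}\qquad\partial_3\langle\chi_{12}\rangle-\partial_2\langle\chi_{13}\rangle=0\quad\text{in the sense of distributions on }S.
\]
Both conditions pass to the closure $\Hrel$. For $\chi=\Eop(K,a)$ they read $a+K_{12}x_2+K_{13}x_3\equiv0$ and $K_{23}=0$, which means $(K,a)=0$.

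\step{2} Argument for (b).

The form $\mathcal Q$ is the square of an equivalent Hilbert norm on $L^2(\omega;\HH)$. Let $V\subset\HH$ be a closed subspace. The $\mathcal Q$-orthogonal projection onto $L^2(\omega;V)$ acts, for a.e.\ $x_1$, as the $(\cdot,\cdot)_{x_1}$-orthogonal projection onto $V$. To see this, test the orthogonality relation with $\zeta(x_1)F$, where $\zeta\in L^2(\omega)$ and $F$ runs through a countable dense subset of $V$.

By (a), $\HH^\gamma$ is the direct sum of the closed space $\Hrel$ and the injective image of $\Skw\times\R$ under $\Eop$. The components therefore depend linearly and continuously on the element of $\HH^\gamma$. Projecting $\sym B$ onto $L^2(\omega;\HH^\gamma)$, we can thus write
\[
 \sym B=B^\perp+\Eop(K_*,a_*)+\chi_*,
\]
with $B^\perp(x_1)=P^{x_1}\sym B(x_1,\cdot)$, $(K_*,a_*)\in L^2(\omega)$ and $\chi_*\in L^2(\omega;\Hrel)$. The projection $P^{x_1}_{\rm rel}$ annihilates $B^\perp$ and $\chi_*$, so $(K_*,a_*)$ solves \eqref{Keff}. By (a), $P^{x_1}_{\rm rel}\circ\Eop$ is injective. Hence $(K_{\rm eff},a_{\rm eff})=(K_*,a_*)$ is the only solution.

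Finally, $B^\perp$ is orthogonal to $L^2(\omega;\HH^\gamma)$ and $\mathcal Q(B^\perp)=m$. For $\chi\in L^2(\omega;\Hrel)$ this gives
\[
 \mathcal Q\big(\Eop(R^tR',a)+\chi+B\big)=m+\mathcal Q\big(\Eop(R^tR'+K_{\rm eff},a+a_{\rm eff})+\chi+\chi_*\big).
\]
The minimum over $\chi$ is attained by an orthogonal projection onto $L^2(\omega;\Hrel)$. This projection acts separately for a.e.\ $x_1$, so the minimum equals $m+\int_\omega Q_{\rm hom}(x_1,R^tR'+K_{\rm eff},a+a_{\rm eff})\,dx_1$. This is \eqref{relax}.
\end{proof}

\end{document}
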